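\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}

\newcommand\E{\mathop{\mathbb{E}}}
\newcommand\norm[1]{\| #1 \|}
\newcommand\inner[2]{\langle #1,#2\rangle}
\newcommand\eps{\varepsilon}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{A Short Proof of Friedgut's DNF Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedgut's DNF conjecture, recently proved by Liu and Meng, says that a monotone Boolean function of bounded total influence on the $p$-biased cube is approximated by a monotone DNF formula of bounded width. A subsequent note communicated by Filmus and Minzer sharpened and extended this: every Boolean function $f$ of total influence at most $K$, monotone or not, is $\eps$-close to a positive decision list of width $2^{O(K/\eps)}$.

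We give a short proof of this theorem and of its monotone version, with the same width. The decision list evaluates $f$ itself on a hybrid of the input and one fixed random point. Apart from textbook inequalities, the only result we use without proof is Bonami's lemma.
\end{abstract}

\section{Introduction}

\subsection{Background}
Let $0<p\leq 1/2$, and let $\mu_p$ be the measure on $\{0,1\}^n$ under which the coordinates are independent and equal $1$ with probability $p$. The total influence of $f\colon\{0,1\}^n\to\mathbb{R}$ is
\[
I[f]=\sum_{i=1}^n\E\Big[\big(f(x)-f(x^{(i)})\big)^2\Big],
\]
where $x\sim\mu_p$ and $x^{(i)}$ is obtained from $x$ by resampling coordinate $i$. Two Boolean functions are \emph{$\eps$-close} if they differ on a set of $\mu_p$-measure at most $\eps$.

For $p=1/2$, Friedgut's junta theorem~\cite{FriedgutJunta} says that a Boolean function with $I[f]\leq K$ is $\eps$-close to a function of $2^{O(K/\eps)}$ coordinates. Small $p$ allows other examples. Containing a triangle is a property of bounded total influence at its threshold, although every single edge is nearly irrelevant to it. The property does have short witnesses, and Friedgut~\cite{Friedgut} conjectured that this is the general picture: a monotone function with $I[f]\leq K$ should be $\eps$-close to a monotone DNF formula whose width depends only on $K$ and $\eps$.

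Friedgut proved the conjecture for graph and hypergraph properties. Without symmetry, Bourgain~\cite[Appendix]{Friedgut} found a bounded set of coordinates that noticeably biases the function, and Hatami~\cite{Hatami} obtained an approximation by a pseudo-junta. Liu and Meng~\cite{LM26} deduced the conjecture from Hatami's construction, with width $2^{O(K^2/\eps^2)}$. The note~\cite{FM26}, communicated by Filmus and Minzer, gave a direct proof from global hypercontractivity~\cite{KLLM}, reduced the width to $2^{O(K/\eps)}$, and found the right statement for non-monotone functions. Its proof is the simplest earlier one that we know.

\subsection{Main Result}
We identify a point of $\{0,1\}^n$ with the set of coordinates on which it equals $1$.

\begin{definition}
A \emph{positive decision list of width $w$} consists of a sequence of rules $(S,b)$, where $S\subseteq[n]$, $|S|\leq w$ and $b\in\{0,1\}$, and a default bit. On input $x$ it outputs the bit of the first rule with $S\subseteq x$, and it outputs the default bit if there is no such rule.
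\end{definition}

We give new proofs of the following two results, which are Theorems 1.3 and 1.4 of~\cite{FM26}. The second implies Friedgut's conjecture. The implied constants are absolute.

\begin{thm}\label{thm:main}
Let $K\geq 1$, $\eps>0$ and $0<p\leq 1/2$. Every $f\colon\{0,1\}^n\to\{0,1\}$ with $I[f]\leq K$ is $\eps$-close to a positive decision list of width $2^{O(K/\eps)}$.
\end{thm}

\begin{thm}\label{thm:mono}
If the function $f$ in Theorem~\ref{thm:main} is monotone, then it is $\eps$-close to a monotone DNF formula of width $2^{O(K/\eps)}$.
\end{thm}

Exponential dependence on $K$ is necessary~\cite[Section 6.1]{FM26}. That note also proves biased versions of Bourgain's tail theorem, which we do not treat here.

\subsection{Proof Overview}

\subsubsection{The Main Argument}
Given a family $\cH$ of small sets, let $J(X)$ be the union of the members of $\cH$ contained in $X$. Given two points $x$ and $y$, let $x*y$ be the hybrid that agrees with $x$ on $J(x\cup y)$ and with $y$ elsewhere. We approximate $f$ by the function
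\[
x\mapsto f(x*y)
\]
for one random $y\sim\mu_p$. For example, if $f$ detects triangles and $\cH$ is the family of all triangles, then $f(x*y)=f(x)$ always. For general $f$ there are four steps.

\begin{enumerate}
\item \textbf{Truncation.} As usual, $f$ is close to its part $g$ of degree at most $d=O(K/\eps)$.

\item \textbf{Covering the derivatives.} For each $i$, we erase $\partial_i g$ on subcubes $\{x: T\subseteq x\}$ with $|T|<d$, paying a price proportional to the measure of each subcube used. When no further erasure is worth its price, what remains is a global function, and hypercontractivity shows that it is negligible. The sets $T\cup\{i\}$ form $\cH$.

\item \textbf{The hybrid.} Given $x\cap y$ and $x\cup y$, the point $x$ is uniform in the cube between them, and $J(x\cup y)$ is a \emph{fixed} set. Passing from $x$ to $x*y$ flips the free coordinates outside this set. The derivatives of $g$ in these directions are negligible, so $g$, and hence $f$, barely changes.

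\item \textbf{The decision list.} For fixed $y$, the hybrid is determined by $x\cap J(x\cup y)$. This set is usually small, and a positive decision list can find it.
\end{enumerate}

\subsubsection{Comparison to Prior Works}
\begin{enumerate}
\item \textbf{Truncation.} This step is standard~\cite{KKL,FriedgutJunta}.

\item \textbf{Covering the derivatives.} The works~\cite{Hatami,FM26} discard Fourier characters, whereas we discard inputs. The procedure is an $L_2$ version of the spread approximation of Kupavskii and Zakharov~\cite{KZ}. The use of H\"older's inequality against a three-valued derivative goes back to~\cite{KKL}, and its combination with global hypercontractivity is as in~\cite[Claim 3.1]{FM26}. Taking the union of the active sets, as in $J(X)$, is Hatami's idea.

\item \textbf{The hybrid.} This is the main simplification. In~\cite{FM26}, the retained characters are converted to ANDs by averaging over $2^d/\eps$ random points, and the resulting polynomial is rounded. Discarding inputs lets us replace all of this by one random point and one application of Parseval's identity. Resampling the coordinates that an adaptive procedure does not read is familiar from~\cite{OSSS}, and passing from the biased cube to random unbiased subcubes is used in~\cite{DFH} and~\cite[Section 5]{FM26}.

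\item \textbf{The decision list.} Listing larger rules first is as in~\cite{FM26}. Our rules involve no negated variables to begin with, so the second level of the partition used there is not needed.
\end{enumerate}
For Theorem~\ref{thm:mono} we add the random shifts of Liu and Meng~\cite{LM26}, which apply directly to our approximator.

\paragraph{Statement of AI use:} the arguments and the text of this note were produced by an AI system. They have not been formally verified.

\section{Preliminaries}

\subsection{Fourier Analysis}
Norms and inner products are taken with respect to $\mu_p$. Put $\sigma=\sqrt{p(1-p)}$. The functions $\chi_S(x)=\prod_{i\in S}(x_i-p)/\sigma$ form an orthonormal basis. We write $f=\sum_S\widehat f(S)\chi_S$, and $f^{\leq k}$ for the part of this sum with $|S|\leq k$. Let $\partial_if(x)=f(x\cup\{i\})-f(x\setminus\{i\})$, and let $\partial_T$ be the composition of the $\partial_i$ for $i\in T$.

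\begin{fact}\label{fact:fourier}
For every $f\colon\{0,1\}^n\to\mathbb{R}$ we have $\partial_i(f^{\leq d})=(\partial_if)^{\leq d-1}$ and
\[
\norm{\partial_Tf}_2^2=\sigma^{-2|T|}\sum_{S\supseteq T}\widehat f(S)^2,
\qquad
I[f]=2\sigma^2\sum_{i}\norm{\partial_if}_2^2=2\sum_S|S|\widehat f(S)^2.
\]
\end{fact}
\begin{proof}
The derivative $\partial_T\chi_S$ is $\sigma^{-|T|}\chi_{S\setminus T}$ if $T\subseteq S$ and is $0$ otherwise. Resampling a coordinate changes it with probability $2\sigma^2$. Now apply Parseval's identity.
\end{proof}

We also need two facts about the unbiased cube. The first is Enflo's inequality~\cite{Enflo}.

\begin{fact}\label{fact:enflo}
If $x$ is uniform in $\{0,1\}^m$, $G\colon\{0,1\}^m\to\mathbb{R}$ and $A\subseteq[m]$, then
\[
\E\big[(G(x)-G(x\triangle A))^2\big]\leq\sum_{i\in A}\E\big[(\partial_iG(x))^2\big].
\]
\end{fact}
\begin{proof}
In the unbiased Fourier expansion, the left side is $4\sum_{|S\cap A|\text{ odd}}\widehat G(S)^2$ and the right side is $4\sum_S|S\cap A|\,\widehat G(S)^2$.
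\end{proof}

\begin{fact}[Bonami's lemma~\cite{Bonami}; see {\cite[Section 9.1]{ODonnell}}]\label{fact:bonami}
If $P$ is a real polynomial of degree at most $k$ in independent uniform $\pm1$ variables, then $\E[P^4]\leq 9^k\,\E[P^2]^2$.
\end{fact}

\subsection{Global Hypercontractivity}
The next lemma is a form of the inequality of Keevash, Lifshitz, Long and Minzer~\cite{KLLM}. We include a proof, which is not new: it uses Bourgain's symmetrization idea~\cite[Appendix]{Friedgut}, in the manner of~\cite{Zhao,Hopkins}.

\begin{lemma}\label{lem:GH}
Suppose $r\colon\{0,1\}^n\to\mathbb{R}$ satisfies $\E[r(x)^2\mid T\subseteq x]\leq\eta$ for all $T$ with $|T|\leq k$. Then
\[
\norm{r^{\leq k}}_4\leq 5^k\eta^{1/4}\norm{r}_2^{1/2}.
\]
\end{lemma}
\begin{proof}
Below, $S,S',T$ range over sets of size at most $k$. For independent $x,y\sim\mu_p$ we have
\[
r^{\leq k}(x)=\E_y\sum_S\widehat r(S)\sigma^{-|S|}\prod_{i\in S}(x_i-y_i).
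\]
Given $\Delta=x\triangle y$, the differences $x_i-y_i$ vanish outside $\Delta$ and are independent uniform signs on $\Delta$. Also, $\Pr[S\cup S'\subseteq\Delta]=(2\sigma^2)^{|S\cup S'|}$. By Jensen's inequality, Fact~\ref{fact:bonami} and Fact~\ref{fact:fourier},
\begin{align*}
\norm{r^{\leq k}}_4^4
\leq 9^k\E_\Delta\Big[\Big(\sum_{S\subseteq\Delta}\widehat r(S)^2\sigma^{-2|S|}\Big)^2\Big]
&\leq 36^k\sum_{S,S'}\widehat r(S)^2\,\widehat r(S')^2\sigma^{-2|S\cap S'|}\\
&\leq 36^k\sum_S\widehat r(S)^2\sum_{T\subseteq S}\norm{\partial_Tr}_2^2,
\end{align*}
where the last step groups the sets $S'$ according to $T=S\cap S'$. The function $\partial_Tr$ is a signed sum of the $2^{|T|}$ restrictions of $r$ obtained by fixing $x\cap T=U$. Each of these has squared norm
\[
\E[r^2\mid x\cap T=U]\leq(1-p)^{-|T\setminus U|}\,\E[r^2\mid U\subseteq x]\leq 2^k\eta .
\]
Hence $\norm{\partial_Tr}_2^2\leq 8^k\eta$, and $\norm{r^{\leq k}}_4^4\leq(36\cdot2\cdot8)^k\eta\norm{r}_2^2\leq 5^{4k}\eta\norm{r}_2^2$.
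\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Fix $f$ as in the theorem. We may assume that $\eps\leq1$, and we set
\[
d=\lceil 7K/\eps\rceil,\qquad \eta=18^{-3d},\qquad w=d^2\,3^d/\eta=2^{O(K/\eps)}.
\]

\subsection{The First Step: Truncating to Low Degree}
Let $g=f^{\leq d}$. By Fact~\ref{fact:fourier},
\begin{equation}\label{eq:truncate}
\norm{f-g}_2^2=\sum_{|S|>d}\widehat f(S)^2\leq\frac{K}{2d}.
\end{equation}

\subsection{The Second Step: Covering the Derivatives}
\begin{lemma}\label{lem:cover}
Let $u\colon\{0,1\}^m\to\{-1,0,1\}$ and $k\geq0$. There is a family $\cF$ of subsets of $[m]$, each of size at most $k$, such that the function
\[
r(x)=u^{\leq k}(x)\cdot 1_{x\text{ contains no member of }\cF}
\]
satisfies
\[
\sum_{T\in\cF}p^{|T|}\leq\frac{\norm{u}_2^2}{\eta}
\qquad\text{and}\qquad
\norm{r}_2^2\leq 9^k\eta^{1/3}\norm{u}_2^2 .
\]
\end{lemma}
\begin{proof}
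Among all families of sets of size at most $k$, choose $\cF$ to minimize the cost
\[
\norm{r}_2^2+\eta\sum_{T\in\cF}p^{|T|}.
\]
The empty family costs $\norm{u^{\leq k}}_2^2\leq\norm{u}_2^2$, which gives the first bound.

Adding a new set $T$ to $\cF$ lowers the first term of the cost by $p^{|T|}\,\E[r^2\mid T\subseteq x]$ and raises the second by $\eta p^{|T|}$. By minimality, $\E[r^2\mid T\subseteq x]\leq\eta$ whenever $|T|\leq k$ (for $T\in\cF$ the expectation is $0$). Thus Lemma~\ref{lem:GH} applies to $r$. Since $u$ is $\{-1,0,1\}$-valued, $\norm{u}_{4/3}=\norm{u}_2^{3/2}$, and H\"older's inequality gives
\[
\norm{r}_2^2=\inner{r}{u^{\leq k}}=\inner{r^{\leq k}}{u}
\leq\norm{r^{\leq k}}_4\norm{u}_{4/3}
\leq5^k\eta^{1/4}\norm{r}_2^{1/2}\norm{u}_2^{3/2}.
\]
Rearranging and using $5^{4/3}<9$ gives the second bound.
\end{proof}

For each $i$, apply the lemma with $k=d-1$ to $u=\partial_if$, viewed as a function of the coordinates other than $i$, and call the results $\cF_i$ and $r_i$. Here $u^{\leq k}=\partial_ig$. Define
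\[
\cH=\{T\cup\{i\}: i\in[n],\ T\in\cF_i\},
\qquad
J(X)=\bigcup_{T\in\cH,\ T\subseteq X}T .
\]
Note that $J(X)\subseteq X$ and that $J(X)$ is increasing in $X$. Summing the bounds of the lemma over $i$, and using $p\leq2\sigma^2$ and $9^d\eta^{1/3}=2^{-d}\leq 1/d$, we get
\begin{equation}\label{eq:cover}
\sum_{T\in\cH}p^{|T|}\leq\frac{K}{\eta},
\qquad\qquad
2\sigma^2\sum_i\norm{r_i}_2^2\leq\frac{K}{d}.
\end{equation}
In particular, if $X$ is a union of at most three independent samples from $\mu_p$, then by Markov's inequality
\begin{equation}\label{eq:small}
\Pr\big[|J(X)|>w\big]\leq\frac1w\sum_{T\in\cH}|T|\,(3p)^{|T|}\leq\frac{d\,3^dK}{w\eta}=\frac Kd .
\end{equation}

\subsection{The Third Step: Passing to the Hybrid}
Recall that $x*y$ agrees with $x$ on $J(x\cup y)$ and with $y$ elsewhere.

\begin{claim}\label{claim:hybrid}
For independent $x,y\sim\mu_p$ we have $\Pr[f(x)\neq f(x*y)]\leq 6K/d$.
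\end{claim}
\begin{proof}
We have $x*y=x\triangle A$, where $A=(x\triangle y)\setminus J(x\cup y)$. Condition on $x\cap y$ and $x\cup y$. This fixes $A$, and makes $x$ uniform in the cube $\{z: x\cap y\subseteq z\subseteq x\cup y\}$. The point $x\triangle A$ is uniform in the same cube, so $x*y\sim\mu_p$. Applying Fact~\ref{fact:enflo} to $g$ on this cube and then averaging gives
\[
\E\big[(g(x)-g(x*y))^2\big]\leq\sum_i\E\big[1_{i\in A}\,(\partial_ig(x))^2\big].
\]
Suppose $i\in A$. Then $x$ contains no $T\in\cF_i$, since otherwise $T\cup\{i\}\subseteq x\cup y$ would put $i$ in $J(x\cup y)$. Hence $\partial_ig(x)=r_i(x)$. Also $x_i\neq y_i$, an event of probability $2\sigma^2$ that is independent of $r_i(x)$. So by~\eqref{eq:cover},
\[
\E\big[(g(x)-g(x*y))^2\big]\leq2\sigma^2\sum_i\norm{r_i}_2^2\leq\frac Kd .
\]
Finally, $f$ is Boolean and both $x$ and $x*y$ have law $\mu_p$, so by~\eqref{eq:truncate},
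\[
\Pr[f(x)\neq f(x*y)]\leq3\Big(\norm{f-g}_2^2+\E\big[(g(x)-g(x*y))^2\big]+\norm{g-f}_2^2\Big)\leq\frac{6K}{d}.\qedhere
\]
\end{proof}

\subsection{The Fourth Step: Reading Off the Decision List}
\begin{claim}\label{claim:local}
Let $x\cup y\subseteq X$ and $B=x\cap J(X)$. Then $J(B\cup y)=J(x\cup y)$ and $B*y=x*y$.
\end{claim}
\begin{proof}
A member of $\cH$ contained in $x\cup y$ is contained in $J(X)$, and therefore in $B\cup y$. As $B\subseteq x$, this gives the first equality. The second follows because $B$ and $x$ agree on $J(x\cup y)\subseteq J(X)$.
\end{proof}

For each $y$, let $D_y$ be the positive decision list with a rule $(S,f(S*y))$ for every $S$ such that $|S|\leq w$ and $S\subseteq J(S\cup y)$. Larger sets come first, and ties and the default bit are arbitrary.

\begin{claim}\label{claim:list}
If $|J(x\cup y)|\leq w$, then $D_y(x)=f(x*y)$.
\end{claim}
\begin{proof}
Let $B=x\cap J(x\cup y)$. By Claim~\ref{claim:local} with $X=x\cup y$, the pair $(B,f(x*y))$ is a rule. Any rule with $S\subseteq x$ has $S\subseteq J(S\cup y)\subseteq J(x\cup y)$, and hence $S\subseteq B$. So the rule for $B$ is the first one that $x$ satisfies.
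\end{proof}

\subsection{Concluding the Proof}
By Claims~\ref{claim:hybrid} and~\ref{claim:list} and by~\eqref{eq:small},
\[
\Pr_{x,y}[f(x)\neq D_y(x)]\leq\frac{6K}{d}+\frac Kd\leq\eps .
\]
Hence for some $y$ the list $D_y$, which has width $w=2^{O(K/\eps)}$, is $\eps$-close to $f$.\qed

\section{The Monotone Case}
We now prove Theorem~\ref{thm:mono}, keeping the notation of Section~\ref{sec:main} and assuming that $f$ is monotone. The function $\phi_0(x)=f(x*y)$ need not be monotone. We repair it by the method of Liu and Meng~\cite[Sections 3 and 4]{LM26}, and include the details.

\subsection{Random Shifts}
Sample $y'\sim\mu_p$ independently of $y$. For $i=1,\ldots,n$, obtain $\phi_i$ from $\phi_{i-1}$ as follows. On every edge $(x\setminus\{i\},x\cup\{i\})$, replace the pair of values $(a,b)$ by
\[
(a,\ a\vee b)\quad\text{if }y'_i=0,
\qquad\qquad
(a\wedge b,\ b)\quad\text{if }y'_i=1 .
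\]
Thus only the pairs $(1,0)$ change, and they become constant with value $1-y'_i$.

\begin{claim}\label{claim:shift}
The function $\phi_n$ has the following properties.
\begin{enumerate}
\item It is monotone.
\item $\Pr_{x,y,y'}[f(x)\neq\phi_n(x)]\leq6K/d$.
\item For every $X\supseteq y\cup y'$, its restriction to the subsets of $X$ depends only on the coordinates in $J(X)$.
\end{enumerate}
\end{claim}
\begin{proof}
Step $i$ makes the function monotone in coordinate $i$. It preserves monotonicity in any other coordinate, because $\vee$ and $\wedge$ do. This proves the first item.

For the second item, by Claim~\ref{claim:hybrid} it suffices to show that step $i$ does not increase the expected distance to $f$. Fix $\phi_{i-1}$, which is independent of $y_i'$, and condition on $x$ lying in an edge on which $\phi_{i-1}$ has values $(1,0)$. On this edge $\phi_{i-1}(x)=1-x_i$ and $\phi_i(x)=1-y'_i$, and these two bits have the same law. So if $f$ is constant on the edge, the probability of error is unchanged. Otherwise $f$ has values $(0,1)$, and the probability of error was already $1$.

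For the third item, fix $X$ and consider only inputs $x\subseteq X$. The property holds for $\phi_0$ by Claim~\ref{claim:local}. Assume that it holds for $\phi_{i-1}$. If $i\notin X$, then $y'_i=0$ and $x_i=0$, so $\phi_i(x)=\phi_{i-1}(x)$. If $i\in X\setminus J(X)$, then $\phi_{i-1}$ is constant on the edge through $x$, so again $\phi_i(x)=\phi_{i-1}(x)$. If $i\in J(X)$, then $\phi_i(x)$ is determined by $x_i$, $\phi_{i-1}(x\setminus\{i\})$ and $\phi_{i-1}(x\cup\{i\})$, all of which depend only on $x\cap J(X)$.
\end{proof}

\subsection{The Monotone DNF Formula}
Define
\[
D_{y,y'}(x)=\bigvee_{|S|\leq w,\ \phi_n(S)=1}\ \bigwedge_{i\in S}x_i .
\]
Since $\phi_n$ is monotone, $D_{y,y'}\leq\phi_n$. Conversely, let $X=x\cup y\cup y'$, and suppose that $\phi_n(x)=1$ and $|J(X)|\leq w$. By the third item of Claim~\ref{claim:shift}, the set $S=x\cap J(X)$ has $\phi_n(S)=1$, so $D_{y,y'}(x)=1$. Therefore $D_{y,y'}(x)=\phi_n(x)$ unless $|J(X)|>w$. By the second item and~\eqref{eq:small},
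\[
\Pr_{x,y,y'}[f(x)\neq D_{y,y'}(x)]\leq\frac{6K}{d}+\frac Kd\leq\eps ,
\]
and some choice of $y$ and $y'$ gives the required formula.\qed

\end{document}
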